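\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Haar null sets without $G_\delta$ hulls: non-invariant metrics and least complexity}
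\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{hull} of a Haar null set is a Haar null set containing it. Elekes and Vidny\'anszky proved that every non-locally compact Polish group with a two-sided invariant metric has a Borel Haar null set without a $G_\delta$ hull, and even without a $\bP^0_\xi$ hull for any given $\xi<\om_1$. We extend this to a much larger class of groups. It contains all non-locally compact closed subgroups of $S_\infty$, all Polish groups that are not locally bounded, the unitary group of $\ell_2$ and $\mathrm{Homeo}[0,1]$.

We also answer their questions on the complexity of a set without a $G_\delta$ hull. In every non-locally compact abelian Polish group a difference of two $G_\delta$ sets can serve as an example, but an $F_\sigma$ set never can. In $\ZZ^\om$ we find the least complexity for every $\xi$: there is a $\bS^0_\xi$ example if and only if $\xi$ is a limit ordinal. This answers a question of Nagy.
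\end{abstract}

\section{Introduction}

In this paper $G$ is a Polish group, not necessarily abelian, and a \emph{neighbourhood} always means a neighbourhood of the identity $1$. The following notion, which goes back to Christensen \cite{Ch}, replaces Haar measure zero when $G$ has no Haar measure. See \cite{EN} for a survey.

\begin{definition}
A set $X\su G$ is \emph{Haar null} if there are a Borel set $B\supset X$ and a Borel probability measure $\mu$, called a \emph{witness}, such that $\mu(gBh)=0$ for all $g,h\in G$. Allowing $B$ to be universally measurable gives the \emph{generalised Haar null} sets. A \emph{hull} of $X$ is a Haar null set containing $X$.
\end{definition}

Mycielski \cite{My} asked the following.

\begin{question}\label{q:myc}
Does every Haar null subset of a Polish group have a $G_\delta$ hull?
\end{question}

In locally compact groups it does. Elekes and Vidny\'anszky \cite{EV} gave a negative answer in every non-locally compact Polish group with a two-sided invariant metric. They showed that for each $\xi<\om_1$ some Borel Haar null set has no $\bP^0_\xi$ hull, and that some coanalytic generalised Haar null set has no Borel hull. They asked whether this holds in all non-locally compact Polish groups, and how simple the examples can be \cite[Questions 5.1, 5.2 and 5.4]{EV}.

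Two later results are closest to ours. Banakh \cite{Ba} constructed one particular metabelian group with an $F_\sigma$ Haar null set that has no $G_\delta$ hull. Nagy \cite{Na} proved that in $\ZZ^\om$, for every $\xi\ge2$, a set without a $\bP^0_\xi$ hull can be a difference of two $\bP^0_\xi$ sets. To our knowledge Question \ref{q:myc} has remained open even for $S_\infty$.

Our first goal is to do without the invariant metric. In a metric space let $\chi(A)$ be the infimum of those $r>0$ for which finitely many balls of radius $r$ cover $A$.

\begin{definition}\label{d:classes}
We call $G$ \emph{wide} if there is a neighbourhood $W$ with the following property: for every neighbourhood $U$ there is a neighbourhood $V$ such that $U\not\su(FV)^{16}$ for all finite $F\su W$.

We call $G$ \emph{tame} if there are a bounded compatible left invariant metric $d$ and a constant $c\ge1$ such that every neighbourhood $U$ contains a neighbourhood $V$ and a sequence $(h_i)$ with
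\[
\chi(Vx)\le c\,\liminf_{i}d(h_ix,y)\qquad\text{for all }x,y\in G.
\]
\end{definition}

\begin{theorem}\label{t:main}
Let $G$ be a non-locally compact Polish group that is wide or tame. For every $1\le\xi<\om_1$ there is a Borel Haar null subset of $G$ with no $\bP^0_\xi$ hull. There is also a coanalytic generalised Haar null subset of $G$ with no Borel hull.
\end{theorem}

The next proposition shows the scope of the theorem. Following \cite{Ro}, $G$ is \emph{locally bounded} if it has a neighbourhood $U$ such that for every neighbourhood $V$ we have $U\su(FV)^k$ for some finite $F$ and some $k$. It is \emph{locally SIN} if it has a neighbourhood $W$ such that $\bigcap_{w\in W}wVw^{-1}$ is a neighbourhood whenever $V$ is. Groups with a two-sided invariant metric are locally SIN.

\begin{proposition}\label{p:ex}
A Polish group is wide if it is not locally bounded, or if it is locally SIN and not locally compact. All closed subgroups of $S_\infty$, the unitary group $U(\ell_2)$ with the strong topology, and $\mathrm{Homeo}[0,1]$ are tame.
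\end{proposition}

As in \cite{EV}, taking the union of the examples for all $\xi<\om_1$ gives the following.

\begin{corollary}
In the groups of Theorem \ref{t:main} the $\sigma$-ideal of Haar null sets has additivity $\om_1$.
\end{corollary}

Our second goal is to find the least complexity of the examples. The next theorem extends Nagy's result from $\ZZ^\om$ to all wide groups, in particular to all groups treated in \cite{EV}, and improves it at limit levels.

\begin{theorem}\label{t:low}
Let $G$ be wide and $2\le\xi<\om_1$. Some Haar null difference of two $\bP^0_\xi$ sets has no $\bP^0_\xi$ hull. If $\xi$ is a limit ordinal, then some $\bS^0_\xi$ Haar null set has no $\bP^0_\xi$ hull.
\end{theorem}

The second statement is optimal, since a $\bP^0_\xi$ Haar null set is its own hull. For the first we have a matching result.

\begin{theorem}\label{t:hull}
Let $G$ be an abelian Polish group.
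\begin{enumerate}
\item Every $F_\sigma$ Haar null subset of $G$ has a $G_\delta$ hull.
\item If $G$ is a countable product of locally compact groups and $2\le\xi<\om_1$ is a successor ordinal, then every $\bS^0_\xi$ Haar null subset of $G$ has a $\bP^0_\xi$ hull.
\end{enumerate}
\end{theorem}

In these cases every Haar null union of a $\bS^0_\xi$ set and a $\bP^0_\xi$ set also has a $\bP^0_\xi$ hull, so differences of two $\bP^0_\xi$ sets are the simplest possible examples. This answers \cite[Question 5.1]{EV}, repeated as \cite[Problem 1]{Ba}, and the $G_\delta$ part of \cite[Question 5.2]{EV}, in every non-locally compact abelian Polish group. For $\ZZ^\om$ and $\RR^\om$ it answers \cite[Question 5.2]{EV} for all $\xi\ge2$, and hence also \cite[Question 6.1]{Na}.

\begin{remark}
We do not settle Question \ref{q:myc} for all Polish groups. We know no non-locally compact Polish group that is neither wide nor tame, but we cannot exclude one. For successor $\xi\ge3$ we also do not know whether Theorem \ref{t:low} is optimal in every abelian group.
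\end{remark}

The plan of the proof of Theorem \ref{t:main} comes from \cite{EV}, which builds on Solecki \cite{So1,So2}. One translates all compact sets apart and selects a point from each translate by diagonalisation. The use of Holick\'y's uniformisation theorem to control the complexity is due to Nagy \cite{Na}.

What is new is the way the compact sets are translated. Without an invariant metric the sets $gCh$ are arbitrarily distorted copies of the support $C$ of a witness, so separating the translates by distance does not help. We arrange instead that no four of them contain a solution of $e_1e_2^{-1}e_3e_4^{-1}=1$, an equation preserved by two-sided translations.

\section{Notation and basic facts}

Our reference for descriptive set theory is \cite{Ke}. We write $A_x$ for the $x$-section of a set $A$ in a product space, and $\cP(G)$ for the Polish space of Borel probability measures on $G$. Restricting, normalising and translating a witness, we may assume that it has compact support inside any prescribed neighbourhood.

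If $d$ is a compatible left invariant metric, then $\varrho(x,y)=d(x,y)+d(x^{-1},y^{-1})$ is complete \cite[1.2.2]{BK}. Hence in a non-locally compact group $\chi(V)>0$ for every neighbourhood $V$.

We use two results on sections in products of Polish spaces $X$ and $Y$. First, if $A\in\bS^0_\xi(X\times Y)$, $\lambda\in\cP(Y)$ and $r\in\RR$, then
\begin{equation}\label{e:quant}
\{x:\lambda(A_x)>r\}\in\bS^0_\xi(X)
\end{equation}
by \cite[22.25]{Ke}. The second result is \cite[Lemma 2.1 and Theorem 3.5]{Ho}, in the form given in \cite[Corollary 4.2]{Na}.

\begin{theorem}[Holick\'y]\label{t:hol}
Let $x\mapsto\mu_x$ be a continuous map $X\to\cP(Y)$, let $2\le\xi<\om_1$ and let $R\in\bS^0_\xi(X\times Y)$. Then $P=\{x:\mu_x(R_x)>0\}$ is $\bS^0_\xi$, and $R$ contains the graph of a function with domain $P$ that is $\bP^0_\xi$ relative to $P\times Y$.
\end{theorem}

\section{The proofs}

\subsection{Wide groups and tame groups}

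\begin{proof}[Proof of Proposition \ref{p:ex}]
A group that is not locally bounded is wide with $W=G$.

Let $G$ be locally SIN and not locally compact. Choose a symmetric neighbourhood $W$ such that $W^{16}$ witnesses the former property. Given $U$, choose $V_1$ such that $U$ is not covered by finitely many left translates of $V_1^{16}$. Then choose $V$ with $w^{-1}Vw\su V_1$ for all $w\in W^{16}$. For finite $F\su W$ we get $(FV)^{16}\su F^{16}V_1^{16}$, so $G$ is wide.

Let $G$ be a closed subgroup of $S_\infty$, and let $G=G_0\supset G_1\supset\dots$ be a neighbourhood base of open subgroups. For $x\ne y$ put $d(x,y)=2^{-n}$, where $n$ is largest with $x^{-1}y\in G_n$. Given $U$, let $V\su U$ be an open subgroup. It acts on the countable set $\bigsqcup_nG/G_n$. By Neumann's separation lemma \cite{Ne}, any finite set of points with infinite orbits can be moved off any finite set. So there are $h_i\in V$ such that $h_ip\ne p'$ for large $i$ whenever $p$ has an infinite orbit and $p'$ is arbitrary. If $\chi(Vx)>0$, let $n\ge1$ be least such that $xG_n$ has an infinite orbit. Then $\chi(Vx)\le2^{1-n}\le\liminf_id(h_ix,y)$ for every $y$.

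On $U(\ell_2)$ let $d(g,h)=\sum_{j\ge1}2^{-j}\|gu_j-hu_j\|$, where $(u_j)$ is an orthonormal basis. Given $U$, choose a finite rank orthogonal projection $P$ and $t\in(0,1)$ such that $U$ contains every $v$ with $\|(v-1)P\|<2t$. Let $V=\{v:\|(v-1)P\|<\sin t\}$. Take unitaries $h_i$ converging weakly to the contraction $(\cos t)P$. All but finitely many of them lie in $U$, and we discard the rest. For unit vectors $u,u'$ we have
\[
\lim_i\|h_iu-u'\|^2\ge2-2\cos t\,\|Pu\|\ge1-\cos^2t\,\|Pu\|^2\ge\max(\sin^2t,\|u-Pu\|^2).
\]
On the other hand $\|vu-u\|\le\sin t+2\|u-Pu\|$ for $v\in V$. Thus $d(vx,x)\le3\lim_id(h_ix,y)$ for all $v\in V$ and all $x,y$.

On $\mathrm{Homeo}[0,1]$ let $d(g,h)=\|g^{-1}-h^{-1}\|_\infty$. Given $U$, choose $N$ with $V=\{v:d(v,1)\le1/N\}\su U$. Cut $[0,1]$ into $N$ intervals of equal length, and let $h_i^{-1}$ act on each as an affine copy of $t\mapsto t^i$. Then $h_i\in V$. Fix $x$, and let $I$ be one of the intervals for which the length $M$ of $x^{-1}(I)$ is largest. We have $d(vx,x)\le2M$ for $v\in V$. There are intervals $J_i\su I$ of length tending to $0$ such that the length of $h_i^{-1}(J_i)$ tends to that of $I$. The oscillation of $(h_ix)^{-1}$ on $J_i$ tends to $M$, while that of $y^{-1}$ tends to $0$. Hence $\liminf_id(h_ix,y)\ge M/2$, and $c=4$ works.
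\end{proof}

\subsection{Thick graphs of low complexity}

Let $(\Gamma,\Lambda)$ be one of the following pairs of classes:
\begin{enumerate}
\item[(A)] $\Gamma$ consists of the differences of two $\bP^0_\xi$ sets and $\Lambda=\bP^0_\xi$, where $2\le\xi<\om_1$;
\item[(B)] $\Gamma=\bS^0_\xi$ and $\Lambda=\bP^0_\xi$, where $\xi<\om_1$ is a limit ordinal;
\item[(C)] $\Gamma=\bP^1_1$ and $\Lambda=\bD^1_1$.
\end{enumerate}
Cases (C) and (A) of the next lemma are variants of \cite[Theorem 3.1]{EV} and \cite[Theorem 4.1]{Na}.

\begin{lemma}\label{l:thick}
Let $\cA$ be a Polish space, let $Z\su\cA\times G$ be closed, and let $\alpha\mapsto(\mu_\alpha,x_\alpha)\in\cP(G)\times2^\om$ be continuous. There is a set $Y\su Z$ in $\Gamma$ such that:
\begin{enumerate}
\item $Y$ is the graph of a partial function in cases \textup{(A)} and \textup{(C)}, and a countable union of Borel graphs in case \textup{(B)};
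\item for every $S\in\Lambda(2^\om\times G)$ there is $x\in2^\om$ such that $Y_\alpha\not\su S_x$ whenever $x_\alpha=x$ and $\mu_\alpha(Z_\alpha\sm S_x)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (A) let $\cU\su2^\om\times2^\om\times G$ be a $\bS^0_\xi$ set universal for $\bS^0_\xi(2^\om\times G)$. Put
\[
R=\{(\alpha,k)\in Z:(x_\alpha,x_\alpha,k)\in\cU\},
\]
and let $Y\su R$ be the graph given by Theorem \ref{t:hol}. Given $S$, choose $x$ such that $\cU_x$ is the complement of $S$. If $x_\alpha=x$ then $R_\alpha=Z_\alpha\sm S_x$, which gives the second property. Case (C) is the same, with a universal coanalytic set and the coanalytic uniformisation theorem \cite[36.14]{Ke}.

In case (B) take ordinals $\xi_i\ge2$ increasing to $\xi$ and universal $\bS^0_{\xi_i}$ sets $\cU^i$. Identify each $x\in2^\om$ with a sequence $(x^i)\in(2^\om)^\om$. Apply Theorem \ref{t:hol} to the sets
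\[
R^i=\{(\alpha,k)\in Z:(x^i_\alpha,x_\alpha,k)\in\cU^i\},
\]
and let $Y$ be the union of the resulting graphs. Then $Y\in\bS^0_\xi$. The complement of $S$ is a union of sets $B^i\in\bS^0_{\xi_i}$. Choose $x$ with $\cU^i_{x^i}=B^i$ for all $i$. If $x_\alpha=x$ then $Z_\alpha\sm S_x=\bigcup_iR^i_\alpha$. If this set has positive measure, then so does some $R^i_\alpha$, and $Y_\alpha$ meets it.
\end{proof}

\subsection{Sets without rectangles}

The following is the usual counting argument for four-cycles. A related way of proving Haar nullness by excluding configurations appears in \cite{BJ}.

\begin{lemma}\label{l:sidon}
Let $\lambda\in\cP(G)$ be non-atomic, and let $E\su G$ be Borel or coanalytic. Suppose that $e_1e_2^{-1}e_3e_4^{-1}\ne1$ for all distinct $e_1,\dots,e_4\in E$. Then $(\lambda*\lambda)(gEh)=0$ for all $g,h\in G$.
\end{lemma}

\begin{proof}
The hypothesis passes to $gEh$, so assume that $g=h=1$. Suppose that $M=\{(u,v):uv\in E\}$ has $\lambda^2$-measure $m>0$. By two applications of the Cauchy--Schwarz inequality, the quadruples $(u,u',v,v')$ with $\{u,u'\}\times\{v,v'\}\su M$ form a set of measure at least $m^4$. For almost all of them the products $uv,u'v,u'v',uv'$ are distinct. But $(uv)(u'v)^{-1}(u'v')(uv')^{-1}=1$.
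\end{proof}

\subsection{Translating the compact sets into general position}

\begin{proposition}\label{p:trans}
Let $G$ be non-locally compact, and wide or tame. There are a neighbourhood $W$, a Polish space $\cA$, a closed set $Z\su\cA\times G$, and continuous maps $\ell\colon\cA\to\om^\om$ and $a,b\colon\cA\to G$ with the following properties, where
\[
\Psi(\alpha,k)=a(\alpha)\,k\,b(\alpha)^{-1},\qquad M_\alpha=\Psi(\{\alpha\}\times Z_\alpha).
\]
\begin{enumerate}
\item\label{tr1} For every compact $K\su W$ there is a continuous $\theta\colon\om^\om\to\cA$ such that $\ell(\theta(y))=y$ and $K\su Z_{\theta(y)}$ for all $y$.
\item\label{tr2} If $l\in\{2,4\}$, the points $\alpha_1,\dots,\alpha_l\in\cA$ are distinct and $e_i\in M_{\alpha_i}$, then $e_1e_2^{-1}\cdots e_{l-1}e_l^{-1}\ne1$.
\item\label{tr3} If $G$ is wide, then $\Psi|Z$ is a homeomorphic embedding.
\end{enumerate}
\end{proposition}

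The proof occupies the rest of this subsection. If $G$ is wide we take $W$ from Definition \ref{d:classes}, shrunk to be open and symmetric, and any compatible left invariant metric $d$. Otherwise we are in the \emph{tame case}: we put $W=G$ and take $d$ and $c$ from the definition.

\subsubsection*{The construction}

Fix a countable dense set $D\su W$. Let $\mathbb{S}$ be the countable set of pairs $(Q,i)$ with $Q\su D$ finite and $i\in\om$. Put $\cA=\mathbb{S}^\om$, and let $\ell(\alpha)$ be the sequence of second coordinates of $\alpha$. We call elements of $\cA$ \emph{branches} and elements of $\mathbb{S}^{<\om}$ \emph{nodes}. List the nodes as $s_0=\emptyset,s_1,\dots$ so that each comes after its initial segments. We deal with $s_\tau$ at \emph{stage} $\tau$.

Along a branch $\alpha$ we shall make \emph{moves} $g_1,g_2,\ldots\in G$. The odd moves translate on the left and the even ones on the right. Move $n$ is handled at three consecutive nodes:
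\begin{itemize}
\item at $\alpha|(n-2)$ it is \emph{prepared}, by choosing neighbourhoods $O_n,U_n,V_n,V'_n$;
\item at $\alpha|(n-1)$ we read $Q_n$, the first coordinate of the last entry of this node;
\item at $\alpha|n$ it is \emph{performed}, by choosing $g_n\in U_n$.
\end{itemize}
Move $1$ is an exception: it is prepared at the root, before move $2$, and there is no $Q_1$. All these objects depend on the node in question, which we omit from the notation. For a node $s$ of length $m$ let $a_s=g_1g_3\cdots$ and $b_s=g_2g_4\cdots$, where the indices run up to $m$.

At stage $\tau$ we also define finite symmetric sets $F^0_\tau\su F^1_\tau\su\dots\su F^\tau_\tau$, which record what can be computed so far. We work with a precision $\eta_\tau>0$. Put $\eta_0=1$ and $F^0_0=\{1\}$.

\emph{Preparing a move at stage $\tau$.} Choose a closed symmetric neighbourhood $O\su W$ such that
\begin{equation}\label{e:O}
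\varrho(po,p)<2^{-\tau},\qquad d(op,p)<\eta_\tau,\qquad pop^{-1}\in V'
\end{equation}
for all $o\in O$, all $p\in F^0_\tau$, and every $V'$ from an earlier preparation at any node. In particular $O$ is contained in all these $V'$. Choose a symmetric neighbourhood $U$ with $U^2\su O$.

In the wide case choose a symmetric neighbourhood $V\su U$ such that $U\not\su(FV)^{16}$ for all finite $F\su W$.

In the tame case let $V^*$ and $(h_i)$ be given for $U$ by the definition. By separability we may pass to a subsequence such that
\[
L(x,y)=\lim_id(h_ix,y)
\]
exists for all $x,y$. Put $r=\chi(V^*)/c>0$. Choose a symmetric neighbourhood $V$ with $V^2\su V^*$ and $d(v,1)<2^{-\tau}r$ for all $v\in V$. Then
\begin{equation}\label{e:L}
L(1,y)\ge r\quad\text{and}\quad\chi(V^2x)\le cL(x,y)\qquad\text{for all }x,y\in G.
\end{equation}
For move $n$ we denote these objects by $L_n$ and $r_n$.

In both cases finish by choosing a closed symmetric neighbourhood $V'$ with $(V')^3\su V$.

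\emph{Stage $\tau$.} At stage $0$ we prepare moves $1$ and $2$. At a stage $\tau\ge1$, with $s=s_\tau$ of length $n$, we do the following.
\begin{enumerate}
\item[(i)] Put $P_\tau=(F^{\tau-1}_{\tau-1}\cup Q_{n+1}\cup Q_{n+1}^{-1})^2$.
\item[(ii)] Perform move $n$. In the wide case choose $g_n\in U_n\sm((P_\tau\cap W)V_n)^{16}$. In the tame case let $g_n$ be a term of the sequence prepared for this move such that
\[
|d(g_np,p')-L_n(p,p')|<\eta_\tau\qquad\text{for all }p,p'\in P_\tau.
\]
\item[(iii)] Put $F^0_\tau=(P_\tau\cup\{g_n^{\pm1},a_s^{\pm1},b_s^{\pm1}\})^2$, and prepare move $n+2$.
\item[(iv)] For $j<\tau$ let $F^{j+1}_\tau$ be a finite symmetric set containing $F^j_\tau F^j_\tau$. In the tame case we require more. For every $p\in F^j_\tau$ and every pair $(V,L)$ prepared so far, it must contain points $p^+,p^-$ with
\[
L(p,p^+)\le\inf_yL(p,y)+\eta_\tau,\qquad L(p^-,p)\le\inf_xL(x,p)+\eta_\tau,
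\]
and the centres of finitely many balls of radius $\chi(Vp)+\eta_\tau$ covering $Vp$.
\end{enumerate}
At the end of each stage choose $\eta_{\tau+1}\le\eta_\tau$. In the tame case we require $\eta_{\tau+1}\le2^{-\tau}r$ for each $r$ chosen at this stage.

By the first condition in \eqref{e:O}, the products $A_n=g_ng_{n+2}g_{n+4}\cdots$ converge, and $a(\alpha)=A_1$ and $b(\alpha)=A_2$ are continuous in $\alpha$. Since $U_nO_{n+2}\su O_n$, all partial products of $A_n$ lie in $O_n$, and so does $A_n$. In particular $a_s,b_s\in W$. Define the closed set
\[
Z=\{(\alpha,k):k,k^{-1}\in V'_nQ_n\text{ for all }n\ge2\}.
\]

To prove \ref{tr1}, let $K\su W$ be compact, and define $\alpha=\theta(y)$ recursively. The node $\alpha|(n-2)$ determines $V'_n$. Let its next entry be $(Q,y(n-2))$, where $Q$ is the first finite subset of $D$, in a fixed list, with $K\cup K^{-1}\su V'_nQ$. Then $\theta$ is as required.

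Now let $(\alpha,k)\in Z$ and $e=\Psi(\alpha,k)$. Put $w_n=A_nkA_{n+1}^{-1}$ for odd $n$ and $w_n=A_nk^{-1}A_{n+1}^{-1}$ for even $n$. For $s=\alpha|m$ we have
\begin{equation}\label{e:w}
e=a_sw_{m+1}^{\pm1}b_s^{-1},\qquad w_n=g_nw_{n+1}^{-1},\qquad w_{n+1}^{-1}\in V_nQ_n\quad(n\ge2),
\end{equation}
where the sign is $+$ for even $m$. The first two formulas are immediate, and the second also holds for $n=1$. For the third, write $w_{n+1}^{-1}=A_{n+2}v'qA_{n+1}^{-1}$ with $v'\in V'_n$ and $q\in Q_n$. Here $A_{n+2}\in V'_n$. Also $qA_{n+1}^{-1}q^{-1}\in V'_n$ by \eqref{e:O}, because move $n+1$ is prepared after $Q_n$ is read. Note that \eqref{e:w} gives $w_n\in O_nQ_n$ for $n\ge2$.

The \emph{current node} of a branch at time $\tau$ is its longest initial segment among $s_0,\dots,s_\tau$. Given finitely many distinct branches, every sufficiently late stage changes the current node of at most one of them.

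\subsubsection*{The wide case}

Suppose that \ref{tr2} fails. Take a time so late that the next moves of the $l$ branches were prepared at distinct nodes. Choose the branch whose next move was prepared first. Say this is move $n$, and it is performed at stage $T$. Put $F=P_T\cap W$, a symmetric set containing $1$.

Consider another branch, whose current node $s$ at time $T-1$ has length $m$. Its move $m+1$ was prepared after the chosen move, so its neighbourhood $O_{m+1}$ is contained in the neighbourhood $V_n$ of the chosen move. By \eqref{e:w}, its element $e_i$ has the form $a_s(oq)^{\pm1}b_s^{-1}$ with $o\in V_n$ and $a_s,b_s,q\in F$. The element of the chosen branch has the form $a_s(g_nvq)^{\pm1}b_s^{-1}$ with $v\in V_n$ and $a_s,b_s,q\in F$. Solving the equation $e_1e_2^{-1}\cdots e_l^{-1}=1$ for $g_n$, we write $g_n$ as a product of at most $16$ elements of $F\cup V_n$. This contradicts (ii).

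To prove \ref{tr3}, let $(\alpha,k),(\alpha',k')\in Z$ satisfy $\alpha|(n-1)=\alpha'|(n-1)$ and $\alpha|n\ne\alpha'|n$. Mark the objects belonging to $(\alpha',k')$ by a tilde. The two branches share $V_n$ and $O_{n+1}\su V_n$. We claim that
\begin{equation}\label{e:sep}
w_n^{-1}\tilde w_n\notin V_n.
\end{equation}
By symmetry assume that $\alpha'|n$ comes later than $\alpha|n$. We have $w_n\in g_nQ_{n+1}^{-1}V_n$ and $\tilde g_n\in\tilde w_nV_n\tilde Q_{n+1}$. So if \eqref{e:sep} failed, then $\tilde g_n\in g_nQ_{n+1}^{-1}V_n^3\tilde Q_{n+1}$, again contradicting (ii).

Now suppose that $\Psi(\alpha^j,k^j)\to\Psi(\alpha,k)$, all pairs being in $Z$. If $\alpha^j|(n-1)=\alpha|(n-1)$ for large $j$, then the corresponding elements $w_n$ converge by \eqref{e:w}. Hence $\alpha^j|n=\alpha|n$ for large $j$ by \eqref{e:sep}. By induction $\alpha^j\to\alpha$, and then $k^j\to k$. This proves \ref{tr3}.

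\subsubsection*{The tame case}

Suppose that \ref{tr2} fails. Applying the factors of the product $e_1e_2^{-1}\cdots e_l^{-1}=1$ one by one to a point of $G$, we get a closed walk of length $l$. Each branch $\alpha_i$ joins two consecutive points $z_2$ and $z_1=e_iz_2$ of the walk, which we call its \emph{endpoints}. Along that branch define $z_n$ for $n\ge3$ by the first formula below:
\begin{equation}\label{e:z}
z_n=g_nz_{n+2},\qquad z_{n+2}\in V_nQ_nz_{n+1}\quad(n\ge2).
\end{equation}
The second formula follows from \eqref{e:w}, because $z_n=w_nz_{n+1}$ by induction. If the current node $s$ has length $m$, then $z_{m+1}$ and $z_{m+2}$ are $a_s^{-1}z_1$ and $b_s^{-1}z_2$, in the order given by the parity of $m$.

Fix a large $N$. Let $\sigma<\tau_0$ be the stages of $\alpha_1|(N-2)$ and $\alpha_1|(N-1)$. Let $r=r_N$ be the constant of move $N$ on $\alpha_1$, and put $\eps=2^{-\sigma}r$. Then $\eta_\tau\le\eps$ for all $\tau\ge\tau_0$. Multiplying all points on the right by a common element, we arrange that $z_{N+2}=1$ on $\alpha_1$.

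From now on all times are at least $\tau_0$. We take $N$ so large that no stage from $\tau_0$ on changes the current nodes of two of our branches, and that all their current nodes are non-empty.

Put $C=5c$. We say that
\begin{itemize}
\item a point $z$ is \emph{$j$-known} at time $\tau$ if $d(z,F^j_\tau)\le C^j\eps$;
\item a branch is \emph{$j$-settled} at time $\tau$ if $L_{m+1}(z_{m+3},z_{m+1})\le C^j\eps$, where $m$ is the length of its current node.
\end{itemize}
Both properties persist when $j$ grows, and being $j$-known persists in time. Being $j$-settled depends on the time only through the current node. All orders $j$ used below are bounded by an absolute constant, so we may assume that they are less than $\tau_0$.

The idea is that a move which is not settled creates a point that is not yet known, whereas in a closed walk all endpoints turn out to be known in advance.

\begin{claim}\label{c:basic}
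Put $\delta=C^j\eps$. In \textup{(a)--(c)} let $z$ be $j$-known at time $\tau$, and let $(V,L)$ be prepared by then.
\begin{enumerate}
\item[\textup{(a)}] If $h\in F^0_\tau$, then $hz$ is $(j+1)$-known at $\tau$.
\item[\textup{(b)}] If $L(z,z')\le\delta$ or $L(z',z)\le\delta$, then $z'$ is $(j+1)$-known at $\tau$.
\item[\textup{(c)}] If $\chi(Vz)\le c\delta$, then every point of $Vz$ is $(j+1)$-known at $\tau$.
\item[\textup{(d)}] If move $n$ of a branch is performed at stage $T$, and $z_n$ and $z_{n+2}$ are within $\delta$ of $P_T$, then $L_n(z_{n+2},z_n)\le5\delta$.
\item[\textup{(e)}] If $z_n$ is $j$-known before move $n$ is performed, and move $n+1$ is performed at stage $T$, then $z_{n+3}$ is within $2\delta$ of $P_T$.
\end{enumerate}
\end{claim}

\begin{proof}
Left multiplications are isometries. Hence (a) holds, $L$ is $1$-Lipschitz in each variable, and $\chi(Vx)$ is $1$-Lipschitz in $x$. Let $p\in F^j_\tau$ be within $\delta$ of $z$.

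For (b), if $L(z,z')\le\delta$ then
\[
d(z',p^+)\le L(p,z')+L(p,p^+)\le2L(p,z')+\eps\le5\delta.
\]
The other case is the same, using $d(z',p^-)\le L(z',p)+L(p^-,p)$.

For (c), we have $\chi(Vp)\le(c+1)\delta$. By (iv), each point of $Vz$ is within $(c+3)\delta$ of $F^{j+1}_\tau$.

For (d), take $p,p'\in P_T$ within $\delta$ of $z_{n+2}$ and $z_n$ respectively. Then $d(g_np,p')\le2\delta$, so $L_n(p,p')\le3\delta$ by (ii).

For (e), let move $n$ be performed at stage $T'$. Then $z_{n+2}=g_n^{-1}z_n$ is within $\delta$ of some $p'\in F^0_{T'}$. By \eqref{e:z}, $z_{n+3}=q^{-1}oz_{n+2}$ with $q\in Q_{n+2}$ and $o\in V_{n+2}g_{n+2}^{-1}\su O_{n+2}$. Move $n+2$ is prepared at stage $T'$, so $d(op',p')<\eps$ by \eqref{e:O}. Hence $z_{n+3}$ is within $2\delta$ of $q^{-1}p'\in P_T$.
\end{proof}

\begin{claim}\label{c:edge}
Consider one of the branches at time $\tau$. Let $T_1<T_2<T_3$ be the stages of its next three nodes.
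\begin{enumerate}
\item[\textup{(1)}] If both endpoints are $j$-known at $\tau$, then the branch is $(j+6)$-settled at $\tau$.
\item[\textup{(2)}] If the branch is $j$-settled and one endpoint is $j$-known at $\tau$, then the other endpoint is $(j+5)$-known at $\tau$.
\item[\textup{(3)}] If one endpoint is $j$-known at $\tau$, then the other is $(j+3)$-known at $T_3$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $m$ be the length of the current node.

(1) By (a), $z_{m+1}$ and $z_{m+2}$ are $(j+1)$-known at $\tau$. By (e), $z_{m+4}$ is within $C^{j+2}\eps$ of $P_{T_2}$. So (d) gives
\[
L_{m+2}(z_{m+4},z_{m+2})\le C^{j+3}\eps.
\]
Move $m+2$ is already prepared at time $\tau$. Therefore $z_{m+4}$ is $(j+4)$-known at $\tau$ by (b). By \eqref{e:L} and (c), every point of $V_{m+2}z_{m+4}$ is $(j+5)$-known at $\tau$. By \eqref{e:z} we have $z_{m+3}\in Q_{m+2}^{-1}V_{m+2}z_{m+4}$, and $Q_{m+2}$ is read at stage $T_1$. Thus $z_{m+3}$ is within $C^{j+5}\eps$ of $P_{T_1}$. Now apply (d) to move $m+1$.

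(2) Write $z_{m+3}=vqz_{m+2}$ with $v\in V_{m+1}$ and $q\in Q_{m+1}\su F^0_\tau$. Both $V_{m+1}z_{m+3}$ and $V_{m+1}qz_{m+2}$ are contained in $V_{m+1}^2z_{m+3}$. By \eqref{e:L}, $\chi$ is at most $cC^j\eps$ on both sets. So we can traverse the chain
\[
\text{one endpoint},\quad z_{m+1},\quad z_{m+3},\quad qz_{m+2},\quad z_{m+2},\quad\text{the other endpoint}
\]
in either direction. Its five links are handled by (a), (b), (c), (a) and (a), respectively.

(3) By (a), $z_n$ is $(j+1)$-known at $\tau$ for the $n\in\{m+1,m+2\}$ corresponding to the given endpoint. By (e), $z_{n+3}$ is $(j+2)$-known at the stage of move $n+1$, which is at most $T_3$. Since $n+3$ has the other parity, (a) at that stage gives the other endpoint.
\end{proof}

\begin{claim}\label{c:path}
Let $x_0,\dots,x_t$ be consecutive points of the walk, where $1\le t\le l$. If $x_0$ and $x_t$ are $j$-known at time $\tau$, then the $t$ branches joining these points are $J$-settled at $\tau$, where $J$ depends only on $t$ and $j$.
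\end{claim}

\begin{proof}
We use induction on $t$. The case $t=1$ is Claim \ref{c:edge}(1). In the inductive step we omit the orders. The argument has a bounded number of steps, so the orders stay bounded in terms of $t$ and $j$.

Put $T_0=\tau$, and let $T_1<T_2<T_3$ be the stages of the next three nodes of the branch joining $x_0$ and $x_1$. We show by downward induction that $x_1$ is known at $T_i$ for $i=3,2,1,0$. For $i=3$ this is Claim \ref{c:edge}(3).

Suppose that $x_1$ is known at $T_i$, where $i\ge1$. By the hypothesis for $t-1$, the other $t-1$ branches are settled at $T_i$. Their current nodes do not change at stage $T_i$, so they are settled at $T_i-1$. Starting from $x_t$ and applying Claim \ref{c:edge}(2) to each of them, we find that $x_1$ is known at $T_i-1$. By Claim \ref{c:edge}(1) the first branch is settled at $T_i-1$. It has the same current node at $T_{i-1}$, so it is settled then too. Starting now from $x_0$, Claim \ref{c:edge}(2) shows that $x_1$ is known at $T_{i-1}$.

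Thus $x_1$ is known at $\tau$. Claim \ref{c:edge}(1) and the hypothesis for $t-1$ finish the proof.
\end{proof}

We can now reach a contradiction. On $\alpha_1$ we have $z_{N+2}=1$, so $z_{N+1}\in Q_N^{-1}V_N$ by \eqref{e:z}. Since $Q_N^{-1}\su F^0_{\tau_0}$ and $d(v,1)<\eps$ for $v\in V_N$, the point $z_{N+1}$ is $0$-known at $\tau_0$. Hence an endpoint of $\alpha_1$ is $1$-known at $\tau_0$. Apply Claim \ref{c:path} to the whole closed walk, starting and ending at this endpoint. It follows that $\alpha_1$ is $J$-settled at $\tau_0$, with $J$ independent of $N$. By \eqref{e:L},
\[
r\le L_N(1,z_N)\le C^J2^{-\sigma}r.
\]
This is false for large $N$, since $\sigma\ge N-2$. The proof of Proposition \ref{p:trans} is complete. \qed

\section{Putting the ingredients together}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:low}]
A wide group is clearly not locally compact, so Proposition \ref{p:trans} applies in both theorems. Compose $\ell$ with a homeomorphism $\om^\om\to\om^\om\times2^\om$, and then, in the first coordinate, with a continuous surjection $\om^\om\to\cP(G)$. This gives a continuous map $\alpha\mapsto(\mu_\alpha,x_\alpha)$. Let $(\Gamma,\Lambda)$ be as in (A), (B) or (C), let $Y\su Z$ be given by Lemma \ref{l:thick}, and put $E=\Psi(Y)$.

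\emph{The class of $E$.} By Proposition \ref{p:trans}(\ref{tr2}) with $l=2$, the map $\Psi$ is injective on $Z$. So it is a Borel isomorphism of $Z$ onto a Borel set \cite[15.2]{Ke}. Hence $E$ is Borel in cases (A) and (B), and coanalytic in case (C). If $G$ is wide, then $\Psi$ maps $Z$ homeomorphically onto its image, which is therefore $G_\delta$. In that case $E\in\Gamma$.

\emph{$E$ is small.} Distinct points in the image of a graph contained in $Z$ come from distinct branches. By Proposition \ref{p:trans}(\ref{tr2}) with $l=4$, Lemma \ref{l:sidon} applies to the image of each graph making up $Y$. As $G$ is uncountable, it carries a non-atomic probability measure $\lambda$. Then $\lambda*\lambda$ witnesses that $E$ is Haar null, or generalised Haar null in case (C).

\emph{$E$ has no hull in $\Lambda$.} Let $H\in\Lambda$ be Haar null, with a witness $\mu$ whose support is a compact subset of $W$. By Proposition \ref{p:trans}(\ref{tr1}) there is a continuous map $x\mapsto\alpha(x)$ from $2^\om$ to $\cA$ such that
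\[
\mu_{\alpha(x)}=\mu,\qquad x_{\alpha(x)}=x,\qquad\mu(Z_{\alpha(x)})=1.
\]
The set $S=\{(x,k):\Psi(\alpha(x),k)\in H\}$ belongs to $\Lambda$. Its sections are two-sided translates of $H$, so they are $\mu$-null. Lemma \ref{l:thick} gives an $x$ and a point $k\in Y_{\alpha(x)}\sm S_x$. Then $\Psi(\alpha(x),k)\in E\sm H$.

Finally, the case $\xi=1$ of Theorem \ref{t:main} follows from the case $\xi=2$.
\end{proof}

\section{When hulls do exist}

In this section $G$ is abelian and written additively, and $d$ is an invariant metric.

\begin{proof}[Proof of Theorem \ref{t:hull}(1)]
Let $A=\bigcup_nF_n$ be Haar null, where the $F_n$ are non-empty closed sets. Let $\mu$ be a witness with compact support $K$. It suffices to find, for each $F=F_n$ and $\eps>0$, an open set $O(F,\eps)\supset F$ all of whose translates have $\mu$-measure at most $\eps$. Indeed, $\bigcap_m\bigcup_nO(F_n,2^{-m-n})$ is then a $G_\delta$ hull of $A$.

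Let $F^t=\{z:d(z,F)<t\}$, and define
\[
\delta(g)=\sup\{t\in(0,1]:\mu(F^t-g)\le\eps\}.
\]
Since $F$ is closed and $\mu(F-g)=0$, we have $\delta(g)>0$. Continuity of $\mu$ from below gives $\mu(F^{\delta(g)}-g)\le\eps$. The function $\delta$ is $1$-Lipschitz, because $F^{t-d(g,g')}-g'\su F^t-g$. As $K$ is compact, $z\mapsto\min_{y\in K}\delta(z-y)$ is positive and continuous. Hence
\[
O=\Bigl\{z:d(z,F)<\min_{y\in K}\delta(z-y)\Bigr\}
\]
is an open set containing $F$. If $y\in K$ and $g+y\in O$, then $d(g+y,F)<\delta(g)$. So $K\cap(O-g)\su F^{\delta(g)}-g$, and $\mu(O-g)\le\eps$.
\end{proof}

For the second part we first cover sets with null sections.

\begin{lemma}\label{l:sec}
Let $X,Y$ be Polish spaces, let $\lambda\in\cP(Y)$ and let $2\le\zeta<\om_1$. Every set in $\bS^0_{\zeta+1}(X\times Y)$ whose sections are $\lambda$-null is contained in a $\bP^0_{\zeta+1}$ set whose sections are $\lambda$-null.
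\end{lemma}

\begin{proof}
As in the previous proof, it suffices to cover a $\bP^0_\zeta$ set $A$ with null sections by a $\bS^0_\zeta$ set whose sections have measure at most $\eps$. Write $A$ as a decreasing intersection of sets $B^k\in\bS^0_{\zeta_k}$ with $\zeta_k<\zeta$. By \eqref{e:quant}, the sets $X_k=\{x:\lambda(B^k_x)\le\eps\}$ are $\bP^0_{\zeta_k}$. They increase to $X$. So
\[
B=\bigcup_k\bigl(B^k\cap(X_k\times Y)\bigr)
\]
is a $\bS^0_\zeta$ set containing $A$. Its section $B_x$ equals $B^k_x$ for the least $k$ with $x\in X_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hull}(2)]
By the first part we may assume that $\xi\ge3$. Let $G=\prod_nG_n$, and let $A\in\bS^0_\xi$ be Haar null with a compactly supported witness $\lambda$. The set $\{(w,y):w+y\in A\}$ has $\lambda$-null sections. By Lemma \ref{l:sec} it is contained in a $\bP^0_\xi$ set $B$ with $\lambda$-null sections. Put
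\[
H=\bigl\{z:\lambda(\{y:(z-y,y)\in B\})=1\bigr\}.
\]
Then $A\su H$, and $H\in\bP^0_\xi$ by \eqref{e:quant}.

The witness for $H$ will be a widely spread product measure, as in \cite[Theorem 3.1]{Na}. Let $K_n$ be the projection of $\supp\lambda$ to $G_n$. Locally compact abelian groups have Reiter's property $P_1$ \cite{RS}: for every compact set there are probability densities that are arbitrarily close, in $L^1$, to all their translates by that set. So there is a probability density $f_n$ on $G_n$ with
\[
\|f_n(\cdot+y)-f_n\|_1<2^{-n}\qquad\text{for all }y\in K_n.
\]
After a small perturbation $f_n$ is everywhere positive. Let $\mu$ be the product of the corresponding measures. By Kakutani's theorem \cite{Ka}, two products of pairwise equivalent probability measures are equivalent if the total variation distances of the factors are summable. Hence $\mu$ is equivalent to its translate by each $y\in\supp\lambda$.

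Suppose that $\mu(H-g)>0$ for some $g$. By Fubini's theorem, for a $\lambda$-positive set of $y\in\supp\lambda$ we have $\mu(\{u:(g+u-y,y)\in B\})>0$. For these $y$ we then also have $\mu(\{w:(g+w,y)\in B\})>0$. Another application of Fubini's theorem gives a $w$ with $\lambda(B_{g+w})>0$, a contradiction. So $H$ is a hull of $A$.
\end{proof}

\section{Questions}

By Theorem \ref{t:main}, a positive answer to the first question would show that local compactness is equivalent to the existence of $G_\delta$ hulls.

\begin{question}
Is every non-locally compact Polish group wide or tame? If not, does Theorem \ref{t:main} hold without this hypothesis?
\end{question}

The proof of Theorem \ref{t:hull}(2) needs a measure that is quasi-invariant under the support of a given witness. Such a measure need not exist in a Banach space.

\begin{question}
Does every $\bS^0_3$ Haar null set in an abelian Polish group have a $\bP^0_3$ hull? What happens in $\ell_2$?
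\end{question}

We have no control over the Borel class of the examples in groups that are tame but not wide.

\begin{question}
What is the least complexity of a Haar null subset of $S_\infty$ without a $G_\delta$ hull?
\end{question}

\end{document}
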